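\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\boldf}{\boldsymbol{f}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dv}{div}

\begin{document}

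\title[Weak solutions in strain-limiting viscoelasticity]{A short proof of the existence of global weak solutions\\ in strain-limiting viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"{u}l and S\"{u}li that the periodic problem $\ddot{\bu}=\dv\bbT+\boldf$, $\beps(\dot{\bu}+\alpha\bu)=(1+|\bbT|^a)^{-1/a}\bbT$ has a unique global weak solution with integrable stress, for all $\alpha,a>0$ and in every dimension $d\geq2$, and that this solution is the limit of their regularised solutions. The proof reduces the evolution to a stationary problem. There, concentration of the stress is excluded by a pointwise identity for the divergence of a truncated stress. The same identity shows that $\bbT$ is bounded in $L\log L$, uniformly in time, and that the whole sequence of regularised stresses converges almost everywhere and in $L^1$.
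\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rajagopal's implicit constitutive theory \cite{Raj} allows the stress in a solid to be related nonlinearly to the linearised strain. In a strain-limiting model, the strain stays bounded however large the stress becomes. This is attractive near a crack tip or a concentrated load, where a linear law predicts strains that contradict its own derivation. The analytical price is that the energy controls the stress only in $L^1$, so approximate stresses might concentrate and converge to a measure. The purpose of this paper is to rule this out, for a viscoelastic model, by an elementary argument.

\subsection{The constitutive relation}
Let $\bu$ be the displacement, $\beps(\bu)=\frac12(\nabla\bu+(\nabla\bu)^{\mathrm T})$ the linearised strain, $\bbT$ the Cauchy stress and $\boldf$ the body force. A dot denotes a time derivative and $|\cdot|$ is the Frobenius norm. For a body of unit density, the balance of momentum and the strain-limiting Kelvin--Voigt law read
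\begin{equation}\label{eq:model}
\ddot{\bu}=\dv\bbT+\boldf,\qquad
\beps(\dot{\bu}+\alpha\bu)=F(\bbT):=\frac{\bbT}{(1+|\bbT|^a)^{1/a}},
\end{equation}
where $\alpha,a>0$. A derivation is given in \cite[Section 1.1]{BPSS}. With $\bw=\dot{\bu}+\alpha\bu$ and $\bbE=\beps(\bw)$, the second equation says that $|\bbE|<1$ and
\begin{equation}\label{eq:secant}
\bbT=b\,\bbE,\qquad b=(1-|\bbE|^a)^{-1/a}=(1+|\bbT|^a)^{1/a}.
\end{equation}
Thus only the scalar modulus $b$ can be large.

\subsection{The model problem and earlier work}
We study \eqref{eq:model} with periodic boundary conditions. Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"{u}l and S\"{u}li \cite[Theorem 4.1]{BPSS} proved that it has a unique global weak solution with $\bbT\in L^1$, and that the solutions of a regularised problem converge to it. Theorem \ref{thm:main} below contains their result.

The static periodic problem had been treated by Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BMS}, who found weak solutions for $a<2/d$ and renormalised solutions for all $a$. Beck, Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BBMS} then discovered that the radial structure of $F$, combined with a weighted estimate of second derivatives, prevents interior concentration for every $a$. The proof in \cite{BPSS} carries their method over to space-time. It solves the regularised problem by the Galerkin and Minty methods, and estimates $\nabla\bbT$ and $\dot{\bbT}$ with weights. It obtains pointwise convergence by applying the Aubin--Lions lemma to bounded functions of the stress. Finally, it inserts a cut-off function of $|\bbT|$ into the equation and removes it again, using a further integration by parts and an inner product that depends on $\bbT$. The later papers \cite{BPSS2}, on Dirichlet data, and \cite{BHM}, on a parabolic analogue, admit rougher data and also rest on the method of \cite{BBMS}.

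We keep the radial structure and the weighted spatial estimate, and replace the remainder by two observations. First, \eqref{eq:model} is a first-order evolution equation for $(\bu,\bw)$, governed by a monotone operator up to a bounded linear term. By Kato's classical theorem \cite{Kato}, it suffices to solve
\[
\bw-\dv\bbT=\bg,\qquad \beps(\bw)=F(\bbT),
\]
for $\bg\in L^2$. Uniqueness and the bounds on $\bu$ then come from one stability inequality. This reduction is standard and leaves the concentration problem untouched.

The second observation solves that problem. We truncate the modulus, replacing $\bbT=b\,\bbE$ by $\bbT_k=\min\{b,k\}\bbE$. At each point $\bbT_k$ equals either $\bbT$ or $k\bbE$. For Sobolev functions it follows that
\begin{equation}\label{eq:idea}
\dv(\bbT-\bbT_k)=\chi_{\{b>k\}}\,(\dv\bbT-k\dv\bbE).
\end{equation}
The right-hand side contains no derivative of the stress except $\dv\bbT$, which is given by the equation. One application of the Cauchy--Schwarz inequality shows that its $L^1$ norms are summable over $k=2,4,8,\dots$, and this is enough to pass to the limit. One can view \eqref{eq:idea} as an elementary case of the DiPerna--Lions renormalisation \cite{DL}, with $b$ in the role of a density. It also gives $\bbT\in L\log L$. Logarithmic gains of this kind are known for the scalar Born--Infeld equation from the work of Byeon, Ikoma, Malchiodi and Mari \cite{BIMM}.

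Section \ref{sec:form} defines weak solutions and collects the tools that we use. Section \ref{sec:stat} solves the stationary problem. Section \ref{sec:main} deduces existence and uniqueness for \eqref{eq:model}, and then proves convergence of the regularised solutions, which are not needed for existence. Section \ref{sec:concl} lists some open questions.

\section{Formulation of the problem and auxiliary results}\label{sec:form}

Fix $d\geq2$ and $T>0$, and put $\Omega=(0,1)^d$ and $Q=(0,T)\times\Omega$. All functions and distributions are $1$-periodic in each space variable, and a subscript $*$ indicates mean value zero. We write $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$ for the norms of $L^p(\Omega)$ and $W^{1,p}(\Omega)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)^d$, and $H=L^2_*(\Omega)^d$.

The regularisation of $F$ chosen in \cite{BPSS} is
\[
F_n=F+R_n,\qquad R_n(\bbT)=\frac{\bbT}{n(1+|\bbT|^{1-1/n})},\qquad n\in\N .
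\]
We set $F_\infty=F$ and consider, for $n\in\N\cup\{\infty\}$, the problem
\begin{equation}\label{eq:Pn}
\ddot{\bu}=\dv\bbT+\boldf,\qquad \beps(\dot{\bu}+\alpha\bu)=F_n(\bbT),\qquad \bu(0)=\bu_0,\qquad\dot{\bu}(0)=\bv_0 .
\end{equation}
For $n=\infty$, the exponents $n+1$ and $1+\frac1n$ mean $\infty$ and $1$. Let
\[
V_n=\{\bv\in W^{1,2}_*(\Omega)^d:\ \beps(\bv)\in L^{n+1}(\Omega)^{d\times d}\}.
\]
For finite $n$ this is $W^{1,n+1}_*(\Omega)^d$, by Korn's inequality below. The next definition therefore combines Definitions 2.1 and 2.2 of \cite{BPSS}.

\begin{definition}\label{def:weak}
A pair $(\bu,\bbT)$ is a weak solution of \eqref{eq:Pn} if
\begin{itemize}
\item $\bu\in W^{2,2}(0,T;H)$, with $\bu(0)=\bu_0$ and $\dot{\bu}(0)=\bv_0$;
\item $\bw:=\dot{\bu}+\alpha\bu\in L^p(0,T;W^{1,p}_*(\Omega)^d)$ for every finite $p\in[1,n+1]$;
\item $\bbT\in L^{1+1/n}(Q)^{d\times d}$ and $\beps(\bw)=F_n(\bbT)\in L^{n+1}(Q)^{d\times d}$;
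\item for every $\bv\in V_n$, we have $\langle\ddot{\bu},\bv\rangle+\int_\Omega\bbT:\beps(\bv)\dx=\langle\boldf,\bv\rangle$ a.e.\ in $(0,T)$.
\end{itemize}
\end{definition}

Call a map of $\R^{d\times d}$ \emph{radial} if it has the form $\bbA\mapsto\gamma(|\bbA|)\bbA/|\bbA|$, where the profile $\gamma$ is continuous and strictly increasing and $\gamma(0)=0$. Such a map is injective. It is also monotone, being the gradient of the convex function $\int_0^{|\bbA|}\gamma$. The maps $F$, $R_n$ and $F_n$ are radial. For finite $n$, the profile of $F_n$ is asymptotic to a positive multiple of $s^{1/n}$ as $s\to\infty$. Hence $F_n^{-1}$ is defined everywhere and is radial, with profile asymptotic to a positive multiple of $r^n$. Directly from the formulae,
\begin{equation}\label{eq:growth}
|\bbA|\leq1+2^{1/a}\bbA:F_n(\bbA),\qquad |R_n(\bbA)|\leq\frac{|\bbA|^{1/n}}{n},\qquad |R_n(\bbA)|^{n+1}\leq\bbA:F_n(\bbA),
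\end{equation}
where the first inequality holds for $n=\infty$ as well.

Let $\beta(r)=(1-r^a)^{-1/a}$ for $r<1$ and $\beta(r)=\infty$ for $r\geq1$. This is a continuous, nondecreasing function from $[0,\infty)$ to $[1,\infty]$. For $j\in\N$ we define the radial map
\[
G_j(\bbA)=\beta_j(|\bbA|)\,\bbA,\qquad\text{where }\beta_j=\min\{\beta,2^j\}.
\]
By \eqref{eq:secant}, $G_j=F^{-1}$ on the closed ball of radius $r_j:=(1-2^{-aj})^{1/a}$, and $G_j(\bbA)=2^j\bbA$ outside this ball.

\begin{lemma}\label{lem:mono}
Let $\bbA,\bbB\in\R^{d\times d}$ and $\rho\geq\max\{|\bbA|,|\bbB|\}$. Then
\begin{align}
(F(\bbA)-F(\bbB)):(\bbA-\bbB)&\geq(1+\rho^a)^{-1-1/a}\,|\bbA-\bbB|^2,\label{eq:monoF}\\
(G_j(\bbA)-G_j(\bbB)):(\bbA-\bbB)&\geq\tfrac12\big(\beta_j(|\bbA|)+\beta_j(|\bbB|)\big)\,|\bbA-\bbB|^2.\label{eq:monoG}
\end{align}
On a ball $\{|\bbA|\leq r\}$ with $r<1$, the maps $F_n^{-1}$, $n\leq\infty$, have a common Lipschitz constant. In particular, each $G_j$ is globally Lipschitz.
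\end{lemma}

\begin{proof}
At a matrix of norm $s$, the derivative of $F$ is symmetric, with eigenvalues $(1+s^a)^{-1/a}$ and $(1+s^a)^{-1-1/a}$. Integration along the segment from $\bbB$ to $\bbA$ gives \eqref{eq:monoF}. The left-hand side of \eqref{eq:monoG} exceeds the right-hand side by
\[
\tfrac12\big(\beta_j(|\bbA|)-\beta_j(|\bbB|)\big)\big(|\bbA|^2-|\bbB|^2\big)\geq0,
\]
an identity familiar from the theory of the $p$-Laplacian. Finally, $|F_n|\geq|F|$, so $F_n^{-1}$ maps the ball of radius $r$ into the ball of radius $\rho=r\beta(r)$. As $R_n$ is monotone, \eqref{eq:monoF} remains true for $F_n$, and this gives the Lipschitz bound.
\end{proof}

We use two standard properties of Sobolev functions \cite[Chapter 7]{GT}. A Lipschitz function of a $W^{1,2}$ map is in $W^{1,2}$, as one sees from difference quotients. Also, weak derivatives are \emph{local}: if two $W^{1,2}$ functions agree on a measurable set, then their gradients agree a.e.\ on that set \cite[Lemma 7.7]{GT}. The next two lemmas are classical too. For the periodic form of the first, see \cite{BMS}. For the second, see \cite{Kato}, \cite[Chapter III]{Brezis} or \cite[Section IV.4]{Show}.

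\begin{lemma}[Korn]\label{lem:korn}
Let $1<p<\infty$. If $\bv\in W^{1,2}_*(\Omega)^d$ and $\beps(\bv)\in L^p(\Omega)^{d\times d}$, then $\bv\in W^{1,p}_*(\Omega)^d$ and $\|\bv\|_{1,p}\leq c_p\|\beps(\bv)\|_p$. In particular, by Sobolev embedding, $\|\bv\|_\infty\leq C(d)\|\beps(\bv)\|_{d+1}$.
\end{lemma}

\begin{lemma}[Kato]\label{lem:kato}
Let $X$ be a real Hilbert space and $L$ a bounded linear operator on $X$. Let $\mathcal A:D(\mathcal A)\subset X\to X$ be maximal monotone, that is, monotone with $I+\mathcal A$ onto. For $U_0\in D(\mathcal A)$ and $\Phi\in W^{1,1}(0,T;X)$, there is a Lipschitz function $U:[0,T]\to X$ with $U(0)=U_0$ such that, for a.e.\ $t$, $U(t)\in D(\mathcal A)$ and
\begin{equation}\label{eq:ode}
\dot U+\mathcal AU=LU+\Phi .
\end{equation}
\end{lemma}

If $U,\tilde U\in W^{1,1}(0,T;X)$ solve \eqref{eq:ode} with forces $\Phi,\tilde\Phi$, we may test the difference of the equations with $U-\tilde U$. Monotonicity and Gr\"onwall's inequality then give
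\begin{equation}\label{eq:stab}
\|U(t)-\tilde U(t)\|_X\leq \mathrm e^{\|L\|t}\Big(\|U(0)-\tilde U(0)\|_X+\int_0^t\|\Phi-\tilde\Phi\|_X\,\mathrm ds\Big).
\end{equation}

Stationary problems with polynomial growth are solved by the direct method.

\begin{lemma}\label{lem:direct}
Let $2\leq p<\infty$, and let $G$ be a radial map whose profile $\gamma(r)$ is asymptotic to a positive multiple of $r^{p-1}$ as $r\to\infty$. For each $\bg\in H$ there is $\bw\in W^{1,p}_*(\Omega)^d$ with $G(\beps(\bw))\in L^{p/(p-1)}(\Omega)^{d\times d}$ and $\bw-\dv G(\beps(\bw))=\bg$ in the sense of distributions.
\end{lemma}

\begin{proof}
The functional $\int_\Omega\big(\frac12|\bw|^2-\bg\cdot\bw+\int_0^{|\beps(\bw)|}\gamma\big)\dx$ is convex and continuous on $W^{1,p}_*(\Omega)^d$, and coercive by Korn's inequality. A minimiser satisfies the equation for test functions of mean zero. For constant test functions both sides vanish.
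\end{proof}

\section{Existence of a solution to the stationary problem}\label{sec:stat}

For $n\leq\infty$, let $D(A_n)$ consist of those $\bw\in V_n$ for which $\beps(\bw)=F_n(\bbT)$ with $\bbT\in L^{1+1/n}(\Omega)^{d\times d}$ and $\dv\bbT\in H$. The stress $\bbT$ is symmetric and is determined by $\bw$. We put $A_n\bw=-\dv\bbT$. Then
\begin{equation}\label{eq:parts}
\langle A_n\bw,\bv\rangle=\int_\Omega\bbT:\beps(\bv)\dx\qquad\text{for all }\bv\in V_n .
\end{equation}
Indeed, this holds for the mollifications of $\bv$, which converge in $L^2$ while their symmetric gradients converge weakly-$*$ in $L^{n+1}$. By \eqref{eq:parts} and the monotonicity of $F_n$, the operator $A_n$ is monotone in $H$. For finite $n$ it is maximal monotone, by Lemma \ref{lem:direct} with $G=F_n^{-1}$ and $p=n+1$. The main point is that $A_\infty$ is maximal monotone as well.

\begin{theorem}\label{thm:stat}
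For each $\bg\in H$ there is a unique $\bw\in D(A_\infty)$ with $\bw+A_\infty\bw=\bg$. Moreover, with $\bbE=\beps(\bw)$ and $b=\beta(|\bbE|)$, there are numbers $\sigma_j\geq0$ such that
\begin{equation}\label{eq:defect}
\Big|\int_\Omega G_j(\bbE):\beps(\bv)\dx-\langle\bg-\bw,\bv\rangle\Big|\leq\sigma_j\|\bv\|_\infty
\end{equation}
for all $j\in\N$ and all bounded periodic $\bv\in W^{1,2}(\Omega)^d$, and
\begin{equation}\label{eq:sum}
\sum_{j=1}^\infty\sigma_j+\int_\Omega b\,(1+\log b)\dx\leq C.
\end{equation}
The constant $C$ depends only on $a$, $d$ and an upper bound for $\|\bg\|_2$.
\end{theorem}

\begin{proof}
Uniqueness follows from monotonicity. For $m\in\N$, Lemma \ref{lem:direct} with $p=2$ provides $\bw^m\in W^{1,2}_*(\Omega)^d$ such that
\begin{equation}\label{eq:trunc}
\bw^m-\dv\bbT^m=\bg,\qquad\text{where }\ \bbE^m=\beps(\bw^m),\quad b^m=\beta_m(|\bbE^m|),\quad\bbT^m=b^m\bbE^m .
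\end{equation}

\emph{Step 1: two estimates.} Testing \eqref{eq:trunc} with $\bw^m$ gives $\|\bw^m\|_2^2+\int_\Omega b^m|\bbE^m|^2\dx\leq\|\bg\|_2^2$. Since $|\bbE^m|>r_1$ wherever $b^m>2$, we obtain
\begin{equation}\label{eq:est1}
\|b^m\|_1+\|\bbE^m\|_2+\|\dv\bbT^m\|_2\leq C .
\end{equation}
Next let $\delta z=z(\cdot+s\be_i)-z$, where $\be_i$ is a coordinate vector. Apply $\delta$ to \eqref{eq:trunc}, test with $\delta\bw^m$, and move the difference from $\bg$ to the test function. By Korn's inequality,
\[
J:=\int_\Omega\delta\bbT^m:\delta\bbE^m\dx\leq\langle\delta\bg,\delta\bw^m\rangle\leq|s|\,\|\bg\|_2\|\partial_i\delta\bw^m\|_2\leq C|s|\,\|\delta\bbE^m\|_2 .
\]
On the other hand, \eqref{eq:monoG} gives $2J\geq\int_\Omega b^m|\delta\bbE^m|^2\dx\geq\|\delta\bbE^m\|_2^2$. Hence $J\leq Cs^2$. Letting $s\to0$, we find that $\bbE^m\in W^{1,2}(\Omega)^{d\times d}$ and
\begin{equation}\label{eq:est2}
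\int_\Omega b^m|\nabla\bbE^m|^2\dx\leq C .
\end{equation}

\emph{Step 2: the truncation identity.} Let $1\leq j\leq m$. Both $\bbT^m=G_m(\bbE^m)$ and $G_j(\bbE^m)$ belong to $W^{1,2}$. The latter equals $\bbT^m$ on $\{b^m\leq2^j\}$ and $2^j\bbE^m$ on $\{b^m>2^j\}$. By locality,
\begin{equation}\label{eq:key}
\dv\big(\bbT^m-G_j(\bbE^m)\big)=\chi_{\{b^m>2^j\}}\big(\dv\bbT^m-2^j\dv\bbE^m\big)\qquad\text{a.e.\ in }\Omega .
\end{equation}
Let $\sigma_j^m$ be the $L^1$ norm of this function. For $\lambda\geq1$, at most $\log_2\lambda\leq2\sqrt\lambda$ of the numbers $2,4,8,\dots$ lie below $\lambda$, and their sum is at most $2\lambda$. Therefore, by the Cauchy--Schwarz inequality, \eqref{eq:est1} and \eqref{eq:est2},
\begin{equation}\label{eq:summ}
\sum_{j=1}^m\sigma_j^m\leq2\int_\Omega\sqrt{b^m}\,\Big(|\dv\bbT^m|+\sqrt{b^m}\,|\dv\bbE^m|\Big)\dx\leq C .
\end{equation}
For $\bv$ as in the theorem, \eqref{eq:trunc} and an integration by parts give
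\begin{equation}\label{eq:defectm}
\Big|\int_\Omega G_j(\bbE^m):\beps(\bv)\dx-\langle\bg-\bw^m,\bv\rangle\Big|\leq\sigma_j^m\|\bv\|_\infty .
\end{equation}

\emph{Step 3: the limit.} As $b^m\geq1$, the sequence $(\bbE^m)$ is bounded in $W^{1,2}$. By Rellich's theorem and Korn's inequality, along a subsequence, $\bw^m\to\bw$ in $W^{1,2}_*(\Omega)^d$ and $\bbE^m\to\bbE=\beps(\bw)$ a.e. Then $b^m\to b=\beta(|\bbE|)$ a.e., and $\|b\|_1\leq C$ by Fatou's lemma. In particular $|\bbE|<1$ a.e., the stress $\bbT:=b\,\bbE$ is integrable, and $F(\bbT)=\bbE$.

Put $\sigma_j=\liminf_m\sigma_j^m$, so that $\sum_j\sigma_j\leq C$ by \eqref{eq:summ}. Since $G_j$ is Lipschitz, letting $m\to\infty$ in \eqref{eq:defectm} yields \eqref{eq:defect}. Now take $\bv$ smooth and let $j\to\infty$. We have $\sigma_j\to0$, and $G_j(\bbE)\to\bbT$ in $L^1$ by dominated convergence. Hence $-\dv\bbT=\bg-\bw$, which proves existence.

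It remains to bound $b\log b$. By Lemma \ref{lem:korn}, $\|\bw\|_\infty\leq C$. Taking $\bv=\bw$ in \eqref{eq:parts} and \eqref{eq:defect}, we get
\[
r_1^2\int_\Omega(b-2^j)_+\dx\leq\int_\Omega\big(\bbT-G_j(\bbE)\big):\bbE\dx\leq C\sigma_j .
\]
Since $\sum_{j\geq1}(b-2^j)_+\geq b\,(\log_2b-1)-2b$, summation over $j$ completes the proof of \eqref{eq:sum}.
\end{proof}

\section{Existence of a solution to the strain-limiting problem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\alpha,a>0$ and $\bu_0,\bv_0\in W^{1,2}_*(\Omega)^d$. Suppose that
\[
\bw_0:=\bv_0+\alpha\bu_0\in W^{2,2}_*(\Omega)^d,\qquad\|\beps(\bw_0)\|_\infty<1,
\]
and that $\boldf\in W^{1,2}(0,T;H)\cap L^2(0,T;W^{1,2}_*(\Omega)^d)$. Then \eqref{eq:Pn} has a unique weak solution $(\bu^n,\bbT^n)$ for each $n\in\N\cup\{\infty\}$. The solution $(\bu,\bbT):=(\bu^\infty,\bbT^\infty)$ of the strain-limiting problem satisfies $|\bbT|\log(1+|\bbT|)\in L^\infty(0,T;L^1(\Omega))$. As $n\to\infty$, without passing to a subsequence,
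\begin{itemize}
\item $\bu^n\overset{*}{\rightharpoonup}\bu$ and $\dot{\bu}^n\overset{*}{\rightharpoonup}\dot{\bu}$ in $L^\infty(0,T;W^{1,2}_*(\Omega)^d)$;
\item $\ddot{\bu}^n\overset{*}{\rightharpoonup}\ddot{\bu}$ in $L^\infty(0,T;H)$;
\item $\dot{\bu}^n+\alpha\bu^n\rightharpoonup\dot{\bu}+\alpha\bu$ in $L^p(0,T;W^{1,p}_*(\Omega)^d)$ for each $p\in[1,\infty)$, where $n\geq p-1$;
\item $\bbT^n\to\bbT$ a.e.\ in $Q$ and strongly in $L^1(Q)^{d\times d}$.
\end{itemize}
\end{theorem}

The hypotheses of \cite[Theorem 4.1]{BPSS} imply ours. There $\bw_0\in W^{k+1,2}_*(\Omega)^d$ for some $k>d/2$, and a remark outlines how a further approximation reduces this to $W^{2,2}$. The logarithmic bound and the strong convergence are additional conclusions.

\begin{proof}[Proof of existence and uniqueness]
Fix $n\leq\infty$. Constants $C$ will not depend on $n$ or $t$. On $X=H\times H$, define
\[
\mathcal A(\bu,\bw)=(\mathbf 0,A_n\bw),\quad L(\bu,\bw)=(\bw-\alpha\bu,\ \alpha\bw-\alpha^2\bu),\quad\Phi=(\mathbf 0,\boldf),\quad U_0=(\bu_0,\bw_0).
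\]
By Section \ref{sec:stat}, $\mathcal A$ is maximal monotone with domain $H\times D(A_n)$. For $U=(\bu,\bw)$, equation \eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:system}
\bw=\dot{\bu}+\alpha\bu,\qquad\ddot{\bu}+A_n\bw=\boldf .
\end{equation}

A weak solution satisfies $\dv\bbT(t)=\ddot{\bu}(t)-\boldf(t)\in H$ for a.e.\ $t$, as we see by testing with the countably many Fourier modes. It therefore solves \eqref{eq:system}. By \eqref{eq:stab}, $\bu$ is unique, and then so is $\bbT=F_n^{-1}(\beps(\bw))$.

By Lemma \ref{lem:mono}, the initial stress $F_n^{-1}(\beps(\bw_0))$ is bounded in $W^{1,2}$, uniformly in $n$. Thus $\bw_0\in D(A_n)$ and $\|A_n\bw_0\|_2\leq C$. Lemma \ref{lem:kato} gives a Lipschitz solution $U^n=(\bu^n,\bw^n)$ of \eqref{eq:ode} with $U^n(0)=U_0$. We compare it, by \eqref{eq:stab}, with three other solutions.
\begin{itemize}
\item The constant $U_0$ solves \eqref{eq:ode} with force $\mathcal AU_0-LU_0$. Hence $\|U^n(s)-U_0\|_X\leq Cs$.
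\item The function $U^n(\cdot+s)$ solves it with force $\Phi(\cdot+s)$. By the previous bound and the time regularity of $\boldf$, we get $\|U^n(t+s)-U^n(t)\|_X\leq Cs$.
\item The translate of $U^n$ by $y\in\R^d$ solves it with translated data. Since the data are $W^{1,2}$ in space, $\|U^n(t,\cdot+y)-U^n(t)\|_X\leq C|y|$.
\end{itemize}
Together with \eqref{eq:system}, these bounds show that, for a.e.\ $t$,
\begin{equation}\label{eq:bound1}
\|\bu^n\|_{1,2}+\|\dot{\bu}^n\|_{1,2}+\|\ddot{\bu}^n\|_2+\|A_n\bw^n\|_2\leq C .
\end{equation}
Let $\bbT^n=F_n^{-1}(\beps(\bw^n))$. By \eqref{eq:parts}, $\int_\Omega\bbT^n:F_n(\bbT^n)\dx=\langle A_n\bw^n,\bw^n\rangle\leq C$. From \eqref{eq:growth} and $|F|<1$ it follows that, for a.e.\ $t$,
\begin{equation}\label{eq:bound2}
\|\bbT^n\|_1+\|\beps(\bw^n)\|_{n+1}\leq C .
\end{equation}
Korn's inequality now bounds $\bw^n$ in $L^\infty(0,T;W^{1,p}_*(\Omega)^d)$ for each finite $p\leq n+1$. For finite $n$, the growth of $F_n^{-1}$ also gives $\bbT^n\in L^{1+1/n}(Q)^{d\times d}$. By \eqref{eq:system} and \eqref{eq:parts}, $(\bu^n,\bbT^n)$ is a weak solution.

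For $n=\infty$, Theorem \ref{thm:stat} applies at a.e.\ time with $\bg=\bw(t)+A_\infty\bw(t)$. By \eqref{eq:bound1}, the constant in \eqref{eq:sum} is independent of $t$. As $|\bbT|\leq b$, this gives the logarithmic bound.
\end{proof}

To prove convergence we compare $\bbT^n$ with the truncated limit stress $G_n(\bbE)$. The following inequality measures the failure of monotonicity in this comparison.

\begin{lemma}\label{lem:compare}
Let $n\in\N$ and $\bbA,\bbT\in\R^{d\times d}$. Put $\bbE=F(\bbT)$, $b=\beta(|\bbE|)$, $\bbS=G_n(\bbE)$ and $D=(\bbA-\bbS):(F(\bbA)-F(\bbS))\geq0$. Then
\[
(\bbA-\bbS):(F_n(\bbA)-\bbE)\geq\frac D2-(1-r_n)|\bbA|-2b\min\Big\{\frac1n,\frac{b^a}{n^2}\Big\}.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $D+(\bbA-\bbS):(F(\bbS)-\bbE)+(\bbA-\bbS):R_n(\bbA)$.

If $b\leq2^n$, then $\bbS=\bbT$ and the second term vanishes. Otherwise $\bbS$ and $F(\bbS)$ are positive multiples of $\bbE$, and $2^nr_n\leq|\bbS|\leq|\bbT|$ implies $r_n\leq|F(\bbS)|\leq|\bbE|<1$. In either case the second term is at least $-(1-r_n)|\bbA|$.

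The third term is at least $-\theta|R_n(\bbA)|$, where $\theta=|\bbS|-|\bbA|$. We may assume that $\theta>0$. Then $|\bbA|<|\bbS|\leq2^n$, so $|R_n(\bbA)|\leq2/n$ by \eqref{eq:growth}. We have $\theta\leq b$, and $\theta^2\leq b^{1+a}D$ by \eqref{eq:monoF} with $\rho=|\bbT|$. Thus $2\theta/n$ is at most $2b/n$ and, by Young's inequality, at most $D/2+2b^{1+a}/n^2$.
\end{proof}

\begin{proof}[Proof of the convergence statements in Theorem \ref{thm:main}]
Let $d\leq n<\infty$. We write $U=(\bu,\bw)$, $\bbE$ and $b$ for the quantities belonging to the strain-limiting solution, and set
\[
\bbS^n=G_n(\bbE),\qquad D_n=(\bbT^n-\bbS^n):(F(\bbT^n)-F(\bbS^n)).
\]
By \eqref{eq:bound2} and Lemma \ref{lem:korn}, $\|\bw^n-\bw\|_\infty\leq C$. At a.e.\ time, we use $\bv=\bw^n-\bw$ in \eqref{eq:parts} for $A_n$, and in \eqref{eq:defect} with $j=n$. This gives
\[
\langle A_n\bw^n-A_\infty\bw,\bw^n-\bw\rangle\geq\int_\Omega(\bbT^n-\bbS^n):(F_n(\bbT^n)-\bbE)\dx-C\sigma_n .
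\]
Let $\eta_n(t)$ be the positive part of $\frac12\int_\Omega D_n\dx-\langle A_n\bw^n-A_\infty\bw,\bw^n-\bw\rangle$. By Lemma \ref{lem:compare} and \eqref{eq:bound2},
\[
\eta_n\leq C\sigma_n+C(1-r_n)+2\int_\Omega b\min\Big\{\frac1n,\frac{b^a}{n^2}\Big\}\dx .
\]
Here $1-r_n\leq C2^{-an}$. Splitting the sum at $n=b^a$ shows that $\sum_n\min\{1/n,b^a/n^2\}\leq3+a\log b$. Hence \eqref{eq:sum} yields $\sum_{n\geq d}\eta_n(t)\leq C$ for a.e.\ $t$.

Subtract the equations \eqref{eq:ode} for $U^n$ and $U$, and test with $U^n-U$. Then
\[
\frac{\mathrm d}{\mathrm dt}\|U^n-U\|_X^2+\int_\Omega D_n\dx\leq2\|L\|\,\|U^n-U\|_X^2+2\eta_n .
\]
Since $U^n(0)=U(0)$, Gr\"onwall's inequality and summation over $n$ give
\begin{equation}\label{eq:final}
\sum_{n\geq d}\Big(\sup_{[0,T]}\|U^n-U\|_X^2+\int_QD_n\dx\dt\Big)<\infty .
\end{equation}
In particular $\bu^n\to\bu$ in $C^1([0,T];H)$. With \eqref{eq:bound1}, \eqref{eq:bound2} and Korn's inequality, this proves all the weak and weak-$*$ convergences.

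By \eqref{eq:final}, $D_n\to0$ at a.e.\ point of $Q$. At such a point, $\bbS^n=\bbT$ as soon as $2^n\geq b$. The function $\bbA\mapsto(\bbA-\bbT):(F(\bbA)-F(\bbT))$ is nondecreasing along rays from $\bbT$. For large $n$, \eqref{eq:monoF} with $\rho=|\bbT|+1$ therefore gives $D_n\geq c\min\{1,|\bbT^n-\bbT|^2\}$, where $c>0$ depends only on $a$ and $|\bbT|$. Thus $\bbT^n\to\bbT$ a.e.\ in $Q$.

Finally, the nonnegative functions $\bbT^n:F_n(\bbT^n)$ converge a.e.\ to $\bbT:F(\bbT)$. Their integrals converge too, since by \eqref{eq:parts} and \eqref{eq:system},
\[
\int_Q\bbT^n:F_n(\bbT^n)\dx\dt=\int_0^T\langle\boldf-\ddot{\bu}^n,\bw^n\rangle\dt\to\int_0^T\langle\boldf-\ddot{\bu},\bw\rangle\dt=\int_Q\bbT:F(\bbT)\dx\dt .
\]
By Scheff\'e's lemma they converge in $L^1(Q)$. The first inequality in \eqref{eq:growth} then shows that $(\bbT^n)$ is uniformly integrable, and Vitali's theorem gives $\bbT^n\to\bbT$ in $L^1(Q)^{d\times d}$.
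\end{proof}

\begin{remark}
For small $a$, a power of integrability is gained by the Sobolev argument of \cite{BMS}. Let $a<1$. In Step 1 of the proof of Theorem \ref{thm:stat}, the bound $J\leq Cs^2$ also gives $\int_\Omega\partial_i\bbT^m:\partial_i\bbE^m\dx\leq C$ for each $i$. The integrand is nonnegative. Where $|\bbT^m|<2^mr_m$ we have $\bbE^m=F(\bbT^m)$, so there the integrand is at least $c(a)(1+|\bbT^m|)^{-1-a}|\partial_i\bbT^m|^2$. Hence the functions $(1+\min\{|\bbT^m|,2^mr_m\})^{(1-a)/2}$ are bounded in $W^{1,2}(\Omega)$, and so is their a.e.\ limit. Applying this at a.e.\ time, we see that in Theorem \ref{thm:main}
\[
(1+|\bbT|)^{(1-a)/2}\in L^\infty(0,T;W^{1,2}(\Omega)).
\]
For $d=3$ and $a<\frac23$, it follows that $\bbT\in L^\infty(0,T;L^{3(1-a)}(\Omega)^{3\times3})$, with $3(1-a)>1$. For comparison, the separate result \cite[Theorem 4.2]{BPSS} and its proof give strong $L^1$ convergence and $\bbT\in L^{1+\delta}(Q)^{3\times3}$ when $d=3$ and $a<\frac27$. That result assumes no time derivative of $\boldf$, whereas we do. \quad$\diamond$
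\end{remark}

\section{Conclusion and open problems}\label{sec:concl}

Existence for \eqref{eq:model} follows from two stationary estimates, the identity \eqref{eq:key} and the general theory of monotone evolution equations. No estimate of $\dot{\bbT}$ and no compactness in time are needed, and no test function depends on a cut-off of the stress. The summability of the errors in \eqref{eq:key} also accounts for the logarithmic bound and for the convergence of the whole regularised sequence.

The identity \eqref{eq:key} is local, but our estimates use translations of the periodic cell. It would be interesting to know whether the stress of the Dirichlet problem in \cite{BPSS2} lies in $L\log L$ up to the boundary. We also leave open the optimal integrability of the stress for large $a$. Nothing here applies to the purely elastic dynamic problem, since without the viscous term the reduction to \eqref{eq:ode} is lost.

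\end{document}
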